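\documentclass[12pt]{extarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQb}{\overline{\mathbb{Q}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\gal}{\mathfrak{s}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tp}{\mathrm{t}}

\title{\textbf{Galois Theory of the Fisher Model}}
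\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The normalizing constant of the Fisher model on a compact matrix group satisfies a
holonomic system of linear PDEs. We determine the differential Galois group of this
system, up to scalars and finite index, for every compact connected Lie group and
every real representation. For an indecomposable model it is as large as duality
permits, except for the defining representations of $\SO(m)$, $\UU(m)$ and $\Sp(m)$.
Rotation groups lead to half-spin representations. We deduce how far nonlinear
equations can compress the holonomic gradient method, and we rule out closed formulas
in terms of special functions of lower order outside the three classical families.
\end{abstract}

\section{Introduction}

Likelihood inference in an exponential family requires the values of its normalizing
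constant. When no formula is available, one can often compute this function by
integrating a linear system of differential equations. The number of unknowns in that
system, its holonomic rank, tends to grow quickly with the dimension of the sample
space. Two questions arise. Has a formula been overlooked? Would fewer unknowns suffice
if nonlinear equations were allowed? Both are questions about the differential Galois
group of the system.

The numerical approach is the holonomic gradient method. Sei et al.~\cite{sei} applied
it to the Fisher distribution on the rotation group, and Koyama~\cite{koyama} found all
linear PDEs for that normalizing constant. Our starting point is the work of Adamer,
L\H{o}rincz, Sattelberger, and Sturmfels~\cite{ALSS}. They determined the annihilator
for every compact connected Lie group, showed that it defines a simple $D$-module, and
proposed the study of that module in general. Closely related systems on reductive
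groups appear in \cite{FuLi, Kapranov}. A determinantal formula is known for unitary
groups~\cite{BRT}, and a Pfaffian formula for orthogonal groups when the singular values
of the parameter have even multiplicities~\cite{BCD}.

In this article we compute the Galois group, up to scalars and finite index, for all
compact connected groups and all real representations. The three classical families
turn out to be the only indecomposable models with hidden structure. In every other
case, the normalizing constant satisfies no algebraic differential equations beyond the
consequences of the linear ones in \cite{ALSS} and of at most one quadric.

Classifications of this kind for hypergeometric equations in one variable are due to
Beukers and Heckman~\cite{BH} and Katz~\cite{Katz}. From Katz we take the idea of
bounding a Galois group from below by excluding additive relations among critical
values. Related uses of Sidon sets and of Gauss maps are found in \cite{FFK} and
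\cite{Kraemer}. Our main new ingredients are an irreducibility theorem, which rests on
the cycle given by the compact group itself, and a rigidity property for sums of two
group elements.

Here is the plan of the paper. Section~\ref{sec2} sets up the model and states the
classification, Theorem~\ref{thm:main}. In Section~\ref{sec3} we restrict the system to
a ray in parameter space and prove that it stays irreducible. Section~\ref{sec4}
studies pairs of critical points and settles all nonclassical models. The classical
groups are treated in Section~\ref{sec5}. Section~\ref{sec6} contains the applications to
nonlinear equations, closed formulas, and transcendence.

\section{The Fisher model on a compact group}\label{sec2}

We identify a compact connected Lie group with its image in a real representation. Thus
$G\subset \SO(n)$ is a closed connected subgroup, of dimension $d>0$ and rank $\ell$.
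Its Zariski closure $X\subset\CC^{n\times n}$ is a connected reductive group. The Fisher
distribution with parameter $\Theta$ has density $e^{f_\Theta}/c(\Theta)$ with respect to
the Haar probability measure $\dd Y$, where
\[
f_\Theta(Y)\,=\,\tr(\Theta^{\tp}Y)\qquad\text{and}\qquad
c(\Theta)\,=\,\int_G e^{f_\Theta(Y)}\,\dd Y .
\]
Let $J$ be the annihilator of $c$ in the Weyl algebra $D$. By \cite[Section~6]{ALSS},
the module $D/J$ is the Fourier transform of the direct image of $\mathcal O_X$ under
$X\hookrightarrow\CC^{n\times n}$. Let $r$ be its holonomic rank. A suitable vector $C$ of
$r$ partial derivatives of $c$ satisfies a Pfaffian system
\begin{equation}\label{eq:pfaff}
\partial_{ij}\,C\,=\,P_{ij}\,C,\qquad P_{ij}\in K^{r\times r},\qquad K=\CC(\Theta).
\end{equation}

We write $\Gamma\subset\GL_r(\CC)$ for the differential Galois group of
\eqref{eq:pfaff}, acting on the space of solutions. Our reference for differential
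Galois theory is \cite{PS}. The {\em Galois algebra} of the model is
$\gal=[\Lie\Gamma,\Lie\Gamma]$. We shall see that $\Lie \Gamma$ differs from $\gal$ at
most by scalar matrices. Restricting \eqref{eq:pfaff} to a line $t\mapsto t\Theta$ gives an
ordinary differential system over $\CC(t)$. It has a Galois group
$\Gamma_\Theta\subset\Gamma$ and a Galois algebra $\gal_\Theta\subset\gal$. The word
{\em generic} always refers to a dense Zariski open set. Finally, let $\tau$ be the
transcendence degree over $K$ of the field generated by $c$ and all its partial
derivatives.

We call $G$ {\em indecomposable} if it fixes no nonzero vector and is not a product of
two nontrivial groups acting on complementary subspaces. Every $G$ is a product of
indecomposable factors. Then $c$ is the product of their normalizing constants, in
disjoint sets of variables, times the exponential of a linear form that accounts for
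fixed vectors. We call $G$ {\em classical} if it is $\SO(m)$ with $m\geq 3$, or $\UU(m)$
or $\Sp(m)$ with $m\geq1$, acting on a direct sum of copies of $\RR^m$, $\CC^m$ or
$\mathbb H^m$ respectively. Note that $\SO(2)=\UU(1)$.

\begin{theorem}\label{thm:main}
For generic $\Theta$ we have $\gal_\Theta=\gal$. This algebra acts irreducibly on the
solution space, and the normalizing constant $c$ is a highest weight vector for a
suitable Borel subalgebra. If $G$ is indecomposable, then $\gal$ and $\tau$ are as follows.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Group} $G$ & $\gal$ & \textbf{Solution space} & $\tau$\\
\hline
classical, $\UU(m)$ or $\Sp(m)$ & $\mathfrak{sl}_2^{\,\oplus m}$ & $(\CC^2)^{\otimes m}$ & $m+1$\\
classical, $\SO(m)$ & $\mathfrak{so}_{2m}$ & half-spin & $\binom m2+1$\\
\hline
nonclassical, $-I\notin G$ & $\mathfrak{sl}_r$ & $\CC^r$ & $r$\\
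nonclassical, $-I\in G$, $d$ odd & $\mathfrak{sp}_r$ & $\CC^r$ & $r$\\
nonclassical, $-I\in G$, $d$ even & $\mathfrak{so}_r$ & $\CC^r$ & $r-1$\\
\hline
\end{tabular}
\end{center}
For arbitrary $G$, the algebra $\gal$ is the direct sum of the Galois algebras of the
indecomposable factors, acting on the tensor product of their solution spaces.
\end{theorem}

The classical models can be recognized from their weights. Fix a maximal torus $T$ of
$X$ that comes from a maximal torus of $G$, and let $\CC^n=\bigoplus_\mu W_\mu$ be the
weight decomposition. The weights generate the character lattice of $T$, and they occur
in pairs $\pm\mu$. Let $A$ contain one weight from each nonzero pair. We call $A$
{\em connected} if its matroid is connected. This means that, for every partition of $A$
into two nonempty parts, the spans of the parts have nonzero intersection.

\begin{lemma}\label{lem:weights}
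If $G$ is indecomposable and not classical, then $A$ is connected and $|A|\geq2$.
In particular, each element of $A$ lies in the span of the others.
\end{lemma}

\begin{proof}
The spans $U_1,\ldots,U_k$ of the matroid components form a direct sum decomposition of
the space of weights. The Weyl group permutes them. Summing over each orbit gives a
decomposition into invariant subspaces. Every root lies in one of these, and its coroot
vanishes on the others. Hence $\Lie G$ splits into corresponding ideals. The highest
weight of an irreducible summand of $\CC^n$ lies in one of the subspaces, so only one
ideal acts on that summand. As $G$ is indecomposable, there is a single orbit.

Suppose $k\geq2$. Some reflection $s_\alpha$ maps $U_1$ to another $U_j$. Since
$s_\alpha$ fixes a hyperplane, $\dim U_1=1$. Let $\mu\in U_1$ be a nonzero weight. An
interior point of the $\alpha$-string from $\mu$ to $s_\alpha\mu$ would be a weight
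lying in no $U_i$. Therefore $\langle\mu,\alpha^\vee\rangle=\pm1$, which determines
$\mu$ up to sign.

So, if $k\geq2$ or $|A|=1$, then $A=\{e_1,\ldots,e_k\}$ is a basis. The Weyl group acts
by signed permutations, transitively on the axes. Roots are differences of weights, so
they lie among $\pm e_i\pm e_j$, $\pm e_i$, $\pm2e_i$. After changing signs of some
$e_i$, the root system is $A_{k-1}$, $B_k$, $C_k$ or $D_k$ in its standard form. Each
irreducible summand of $\CC^n$ has extreme weights among the $\pm e_i$, so it is the
defining representation or its dual. Thus $G$ is classical.
\end{proof}

\section{Holonomic representation along a ray}\label{sec3}

We first recall some facts that hold for any smooth irreducible closed subvariety
$X\subset\CC^{n\times n}$ of dimension $d$. Choose a smooth projective compactification
$\overline X$ that maps to the projective closure of $X$, such that
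$E=\overline X\setminus X$ is a simple normal crossing divisor. Let $\Theta$ be generic
and write $f=f_\Theta$. By Bertini's Theorem, near each point of $E$ there are
coordinates with $E=\{z_1\cdots z_k=0\}$ and
\begin{equation}\label{eq:local}
f\,=\,1/z^e\qquad\text{or}\qquad f\,=\,y/z^e .
\end{equation}
Here $z^e=z_1^{e_1}\cdots z_k^{e_k}$ with all $e_i>0$, and $y$ is a further coordinate.
Hence $f$ has no vanishing cycles at infinity. It is cohomologically tame in the sense
of \cite{Sabbah}.

The pairs $(Y,\Theta)$ such that $Y$ is a critical point of $f_\Theta$ on $X$ form the
conormal bundle of $X$, which is irreducible of dimension $n^2$. So there is a dense
Zariski open set $U$ of parameters over which \eqref{eq:local} holds and the critical
points $Y_1,Y_2,\ldots$ are nondegenerate and form a {\em connected} covering space. The
gradient of the critical value $\lambda_i=f_\Theta(Y_i)$ with respect to $\Theta$ is
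$Y_i$. After shrinking $U$, we therefore have at every point of $U$
\begin{equation}\label{eq:relations}
\lambda_i+\lambda_j=\lambda_k+\lambda_l\quad\Longleftrightarrow\quad Y_i+Y_j=Y_k+Y_l .
\end{equation}
In particular, the critical values are distinct. For $\Theta\in U$ consider the
Gauss--Manin connection
\[
M_\Theta\,=\,M(X,f)\,=\,\Omega^d(X)[t^{\pm1}]\,\big/\,(\dd+t\,\dd f\wedge)\,\Omega^{d-1}(X)[t^{\pm1}].
\]
When $X$ is our group, this is the restriction of $D/J$ to the line $t\mapsto t\Theta$.

The following facts are standard. For the integrals, thimbles and duality see
\cite{HR, Pham, Sabbah}. For part (c) see \cite[Chapter~12]{Katz} and \cite{FJ, Malgrange}.
The element $\Lambda$ in (b) lies in the Lie algebra of the exponential torus
\cite[Chapters~3 and~8]{PS}.

\begin{proposition}\label{prop:known}
Let $\Theta\in U$, and let $F=f^{-1}(z)$ for some large $z$.
\begin{enumerate}
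\item[(a)] The module $M_\Theta$ is free over $\CC[t^{\pm1}]$, its rank $r$ is the number
of critical points, and $t=0$ is a regular singular point. The integrals
$\int_\gamma e^{tf}\eta$ identify its solution space with $H=H_d(X,F;\CC)$. The
monodromy around $t=0$ is the monodromy of $f$ around $z=\infty$.
\item[(b)] The Lefschetz thimbles over parallel half-lines from the $\lambda_i$, in a
general direction, form a basis of $H$. In this basis, $\Lie\Gamma_\Theta$ contains
$\Lambda=\diag(\lambda_1,\ldots,\lambda_r)$. The exponential factors at $t=\infty$ are the
$e^{\lambda_it}$, and the formal monodromy there is $(-1)^d$.
\item[(c)] Let $\mathcal F_\Theta$ be the sheaf on $\CC$ with stalks $H^d(X,f^{-1}(z))$.
The Fourier transform matches subconnections of $M_\Theta$ with those perverse
subsheaves of $\mathcal F_\Theta[1]$ that have no global cohomology. Exponential factors
correspond to singular points, and monodromy at $t=0$ corresponds to monodromy at
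$z=\infty$.
\item[(d)] If $X=-X$, then the intersection number of one cycle with the image of
another under $Y\mapsto-Y$ is a nondegenerate $(-1)^d$-symmetric form on $H$. It is
preserved by $\Gamma_\Theta$ and by the Galois group $\Gamma$ of the family over $U$.
\end{enumerate}
\end{proposition}

The sheaves $\mathcal F_\Theta$ fit into one sheaf on $\CC\times U$. It is locally constant
on the graph of the critical values and on its complement. Hence a path from $\Theta$
to $\Theta'$ in $U$ gives a compactly supported homeomorphism of $\CC$ that follows the
critical values and carries $\mathcal F_\Theta$ to $\mathcal F_{\Theta'}$. We call this
{\em transport}.

From now on, $X$ is the complexification of $G$. We choose for $\overline X$ a smooth
toroidal compactification of this reductive group \cite[Section~6.2]{BK}. Then at most
$\ell$ components of $E$ meet at any point, so $k\leq \ell$ in \eqref{eq:local}. The compact
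group defines a class $[G]\in H$, and this is the solution given by the normalizing
constant. Let $N\in\Lie\Gamma_\Theta$ be the logarithm of the unipotent part of the
monodromy around $t=0$.

\begin{proposition}\label{prop:jordan}
The image of $N^\ell$ is the line spanned by $[G]$.
\end{proposition}

\begin{proof}
The variety $X$ retracts onto $G$, and $F$ is smooth and affine of dimension $d-1$. This
gives an exact sequence, compatible with monodromy,
\[
0\longrightarrow\CC\cdot[G]\longrightarrow H\longrightarrow H_{d-1}(F)\cong H^{d-1}_c(F).
\]
We first show that $N^\ell=0$ on $H_c^{d-1}(F)$. Let $j$ be the inclusion of $X$ into the
closure of the graph of $f$ in $\overline X\times\mathbb P^1$. The fiber of that closure over
$\infty$ is $E$, and $H_c^*(F)$ is the hypercohomology of the nearby cycle complex
$\psi=\psi_{1/f}(j_!\CC)$ on $E$.

At a point of the first type in \eqref{eq:local}, the Milnor fiber is homotopy equivalent
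to a disjoint union of real tori of dimension $k-1<\ell$. The monodromy has finite order
on its cohomology. At a point of the second type, the graph closure is $\{sy=z^e\}$ with
$s=1/f$. Its Milnor fiber is the part of a polydisc where $|z^e|<\varepsilon|s|$. The stalk
of $\psi$ is the cohomology of this set relative to $\{z^e=0\}$. It vanishes because both
sets are star-shaped. So the spectral sequence $H^p(E,\mathcal H^q\psi)\Rightarrow H_c^{p+q}(F)$
has at most $\ell$ nonzero rows, and a power of the monodromy is trivial on each of
them. Hence $N^\ell H\subset\CC\cdot[G]$.

It remains to show $N^\ell\neq0$. By transport we may assume $\|\Theta+I\|<1/2$ in the
operator norm. The cycle $P=\exp(i\Lie G)$ consists of positive definite Hermitian
matrices, and $\operatorname{Re}(-f)\geq\frac12\tr Y$ on $P$. So integration over $P$
defines a solution for $t>0$. Let $\varphi(t)=\int_Pe^{tf}\omega$, where $\omega$ is an
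invariant $d$-form on $X$. By Weyl's integration formula, for $\operatorname{Re}s\gg0$
and up to a nonzero constant,
\begin{equation}\label{eq:mellin}
\int_0^\infty\varphi(t)\,t^{s-1}\dd t\,=\,\Bigl(\int_0^\infty e^{-t}t^{s-1}\dd t\Bigr)
\int_{\mathfrak a}\int_G\bigl(-f(ge^ag^{-1})\bigr)^{-s}\,\delta(a)\,\dd g\,\dd a .
\end{equation}
Here $\mathfrak a=i\Lie(T\cap G)$, and $\delta=\prod_\alpha(1-e^\alpha)$ is a product over all
roots. The constant term $\delta_0$ of this Laurent polynomial is the order of the Weyl
group.

The convex hull of the weights contains $0$ in its interior. Subdivide its normal fan
into unimodular cones. On each cone we get monomial coordinates $z\in(0,1]^\ell$ with
$\dd a=\dd z/z$ and $-f=z^{-e}u(z,g)$. All $e_i$ are positive, $u$ is a polynomial in $z$,
and $\operatorname{Re}u\geq1/2$ on $[0,1]^\ell\times G$. For any smooth function $v$ on the
closed cube and any $b\in\mathbb Z^\ell$, integration by parts shows that
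$\int z^{se+b}\,v\,\dd z/z$ continues meromorphically with poles of order at most $\ell$.
Write $u^{-s}=1+s\,v_s$, where $v_s$ is smooth and depends holomorphically on $s$. The
coefficient of $s^{-\ell}$ in the contribution of the cone is then the same as in
\[
\int_{(0,1]^\ell} z^{se}\,\delta\,\frac{\dd z}{z}\,=\,\sum_b\delta_b\prod_{i=1}^\ell\frac1{se_i+b_i}.
\]
That coefficient is $\delta_0/(e_1\cdots e_\ell)>0$. The gamma factor adds a simple pole, so
\eqref{eq:mellin} has a pole of order $\ell+1$ at $s=0$. Since $\varphi$ decays
exponentially at infinity, its expansion at the regular singular point $t=0$ contains
the term $(\log t)^\ell$. Therefore $N^\ell\neq0$.
\end{proof}

\begin{theorem}\label{thm:irred}
For every $G$ and every $\Theta\in U$, the algebra $\gal_\Theta$ is semisimple and acts
irreducibly on $H$. The class $[G]$ is a highest weight vector.
\end{theorem}

\begin{proof}
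Each simple subconnection of $M_\Theta$ has a nonempty set of exponential factors. Every
factor has multiplicity one in $M_\Theta$, so distinct simple subconnections have
disjoint sets. By Proposition~\ref{prop:known}(c), transport along loops in $U$ permutes
the simple subconnections and preserves the Jordan type of $N$. It permutes the
$\lambda_i$ transitively. Hence $M_\Theta$ is the direct sum of its simple subconnections,
and $N^\ell$ has the same rank on each of them. The total rank is one by
Proposition~\ref{prop:jordan}. So $M_\Theta$ is simple.

The component group of $\Gamma_\Theta$ is the Galois group of an unramified cover of
$\CC^*$. It is therefore generated by the formal monodromy at infinity, which is a
scalar. Thus $\Lie\Gamma_\Theta$ is irreducible. It follows that it is reductive with scalar
center, and the same holds for $\Lie\Gamma$.

Extend $N$ to an $\mathfrak{sl}_2$-triple in $\gal_\Theta$, with semisimple element $h$. Since
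$N^{\ell+1}=0$, the top eigenspace of $h$ is the line $N^\ell H=\CC\cdot[G]$. It is stable
under the parabolic subalgebra defined by $h$.
\end{proof}

\section{Pairs of critical points}\label{sec4}

In this section $G$ is indecomposable and not classical, so Lemma~\ref{lem:weights}
applies. We show that two generic elements of $X$ can be recovered from their sum and
from their difference, up to the obvious symmetries. We then realize such a pair as
critical points of one function.

\begin{lemma}\label{lem:sidon}
There is a dense Zariski open set $X^\circ\subset X\setminus\{\pm I\}$, stable under
conjugation, with the following property. If $h\in X^\circ$, $\epsilon=\pm1$ and $g,g'\in X$
satisfy
\[
I+\epsilon h\,=\,g+\epsilon g',
\]
then $(g,g')=(I,h)$ or $(g,g')=(\epsilon h,\epsilon I)$.
\end{lemma}

\begin{proof}
The set of $h$ with this property is constructible and stable under conjugation. It is
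enough to show that it contains every $h\in T$ with $h^\nu\neq1$ for all nonzero
characters $\nu$. Fix such an $h$ and put $k=g^{-1}g'$, so that
$I+\epsilon h=g(I+\epsilon k)$. We multiply each side on the left by its transpose. Since $X$
consists of orthogonal matrices, we obtain
\begin{equation}\label{eq:cos}
h+h^{-1}\,=\,k+k^{-1}.
\end{equation}
Hence the eigenvalues of $k$ generate the same multiplicative group as those of $h$,
which is free abelian of rank $\ell$. The semisimple part of $k$ thus generates a Zariski
dense subgroup of a maximal torus $T'$. As $k$ centralizes $T'$, it lies in $T'$. So $T'$
commutes with $h+h^{-1}$.

We claim that the centralizer of $h+h^{-1}$ in $X$ has identity component $T$. Otherwise
some root vector $e_\alpha$ preserves all the eigenspaces $W_\mu+W_{-\mu}$. If
$\langle\mu,\alpha^\vee\rangle<0$, then $e_\alpha W_\mu\neq0$, which forces
$\mu+\alpha=-\mu$. So all weights other than $\pm\alpha/2$ vanish on $\alpha^\vee$. This
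contradicts Lemma~\ref{lem:weights}, and the claim follows. In particular, $k\in T$.

By \eqref{eq:cos} there is a partition $A=A_+\sqcup A_-$ with $k^\mu=h^{\pm\mu}$ for
$\mu\in A_\pm$. A character $\nu$ in $\mathbb ZA_+\cap\mathbb ZA_-$ satisfies $h^{2\nu}=1$, so
it is zero. Since $A$ is connected, one part is empty. Thus $k=h$ or $k=h^{-1}$.

Put $z=g$ in the first case and $z=h^{-1}g$ in the second. The equation
$I+\epsilon h=g(I+\epsilon k)$ shows that $z$ acts on $\bigoplus_{\mu\neq0}W_\mu$ as the scalar
$1$ or $\epsilon$, respectively. It preserves the orthogonal complement $W_0$, so it commutes
with $T$ and lies in $T$. If the scalar is $1$, then $z=I$ and we are done. If it is
$-1$, we must show that $W_0=0$.

Suppose $W_0\neq0$. Since $G$ fixes no vector, some root $\alpha$ is a weight, and so
$z^\alpha=-1$. If a weight $\mu\neq-\alpha$ had $\langle\mu,\alpha^\vee\rangle<0$, then $\mu$ and
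$\mu+\alpha$ would both be nonzero weights, giving $z^\alpha=1$. Hence all weights other
than $\pm\alpha$ vanish on $\alpha^\vee$. This again contradicts Lemma~\ref{lem:weights}.
\end{proof}

If $-I\in G$, we shrink $X^\circ$ so that $X^\circ=-X^\circ$. We call a critical point $Y_j$ a
{\em partner} of the critical point $Y_i$ if $Y_i^{-1}Y_j\in X^\circ$.

\begin{lemma}\label{lem:partner}
For generic $\Theta$, every critical point of $f_\Theta$ has a partner.
\end{lemma}

\begin{proof}
It suffices to find one $h\in X^\circ$ and one $\Theta$ for which $I$ and $h$ are both
nondegenerate critical points. Indeed, such a pair persists under small changes of
$\Theta$, and the covering of $U$ by critical points is irreducible.

For $a\in\CC^A$, let $\Theta_a$ be the symmetric matrix that acts as $1$ on $W_0$ and as
$a_\mu/(2\dim W_\mu)$ on $W_\mu+W_{-\mu}$. The identity is a critical point of
$f_{\Theta_a}$, with Hessian $\xi\mapsto\tr(\Theta_a\xi^2)$. This form is negative definite on
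$\Lie G$ when all $a_\mu$ are positive. So it is nondegenerate for generic $a$. The function
$f_{\Theta_a}$ is invariant under conjugation by $T$. Hence each critical point of its
restriction to $T$ is critical on $X$. In angular coordinates $\phi$, that restriction is
$\sum_{\mu\in A}a_\mu\cos\mu(\phi)$. Its critical points with all $\sin\mu(\phi)\neq0$ are
given by
\begin{equation}\label{eq:param}
a_\mu\,=\,b_\mu/\sin\mu(\phi),\qquad\text{where}\quad\sum_{\mu\in A}b_\mu\,\mu\,=\,0 .
\end{equation}
We claim that the map $(\phi,b)\mapsto a$ is dominant. By the Implicit Function Theorem,
it is enough to find $(\phi,b)$ for which the quadratic form
$\sum_\mu b_\mu\cot\mu(\phi)\,\mu^2$ is nondegenerate.

Choose the relation $b$ generically. Since $A$ is connected, the vector
$v_S=\sum_{\mu\in S}b_\mu\mu$ is nonzero for every proper nonempty subset $S\subset A$.
Moreover, the cubic form $\sum_\mu b_\mu\mu^3$ is nonzero. To see this, test it on a relation
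supported on a circuit. For a circuit of size at least three, the cube of one element
has mixed terms in the others. For a circuit $\{\mu,q\mu\}$, we use $q\neq\pm1$.

Put $Q_S(\xi)=\sum_{\mu\in S}b_\mu\,\mu^2/\mu(\xi)$. We show by induction that, for each flat
$S\neq A$ and generic $\xi$, the rank of $Q_S(\xi)$ equals the rank of $S$. This is the flag
argument known from the study of discriminants \cite{CC}. For $S\neq\emptyset$, choose a flat
$S'\subset S$ of corank one and a vector $\xi_0$ annihilated by $S'$, with $v_S(\xi_0)\neq0$. Then
\[
Q_S(\xi_0+\varepsilon\xi)\,=\,\varepsilon^{-1}Q_{S'}(\xi)+Q_{S\setminus S'}(\xi_0)+O(\varepsilon).
\]
The first form on the right has $\xi_0$ in its kernel, and the second takes the value
$v_S(\xi_0)$ on $\xi_0$. So the rank increases by one, as required. The same expansion
for $S=A$, with any flat $S'$ of corank one, shows that $Q_A(\xi)$ has rank at least
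$\ell-1$. Since $v_A=0$, its kernel is spanned by $\xi$. Finally,
\[
\varepsilon\sum_\mu b_\mu\cot(\varepsilon\mu(\xi))\,\mu^2
\,=\,Q_A(\xi)-\frac{\varepsilon^2}{3}\sum_\mu b_\mu\,\mu(\xi)\,\mu^2+O(\varepsilon^4).
\]
The last sum takes the nonzero value $\sum_\mu b_\mu\mu(\xi)^3$ on that kernel vector. So the
left side is nondegenerate for small $\varepsilon\neq0$, and our claim holds.

A generic choice in \eqref{eq:param} now gives $h\in X^\circ\cap T$ and a parameter for which
$I$ and $h$ are critical and $I$ is nondegenerate. Let $L$ be the vector space of all
$\Theta$ for which $I$ and $h$ are critical. The linear map $Y\mapsto hY^{\tp}$ preserves $X$ and
exchanges $I$ and $h$. Hence nondegeneracy at $h$ is also a nonempty Zariski open
condition on $L$. A generic element of $L$ satisfies both conditions.
\end{proof}

We shall use the following result of Kostant and Zarhin \cite[Theorem~1.2]{Katz}. An
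irreducible semisimple subalgebra of $\mathfrak{gl}_r$ that contains
$\diag(1,-1,0,\ldots,0)$ equals $\mathfrak{sl}_r$, $\mathfrak{so}_r$ or $\mathfrak{sp}_r$.

\begin{proposition}\label{prop:big}
For generic $\Theta$, both $\gal_\Theta$ and $\gal$ are as stated in the last three rows of the
table in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The matrix $\Lambda$ has distinct eigenvalues. So its centralizer in $\Lie\Gamma_\Theta$ is a
Cartan subalgebra, and the thimbles are weight vectors. Their weights $w_1,\ldots,w_r$
satisfy $w_i(\Lambda)=\lambda_i$. By \eqref{eq:relations}, each relation $w_i+w_j=w_k+w_l$
implies $Y_i+Y_j=Y_k+Y_l$.

Let $w_1$ be the highest weight for some ordering, and let $Y_2$ be a partner of $Y_1$. In
an irreducible module, the root vectors $e_\alpha$ with $\langle w_1,\alpha^\vee\rangle>0$
have the highest weight line as their common kernel. So $w_2+\alpha$ is a weight for one
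of these roots, and $w_1-\alpha$ is a weight as well. These two weights add up to
$w_1+w_2$. Lemma~\ref{lem:sidon} with $\epsilon=1$ forces $\alpha=w_1-w_2$.

Suppose $-I\notin G$. By Lemma~\ref{lem:sidon} with $\epsilon=-1$, no other pair of weights has
difference $\alpha$. Hence $e_\alpha$ has rank one, and $\alpha^\vee=E_{11}-E_{22}$ in terms of
matrix units. So $\gal_\Theta$ is $\mathfrak{sl}_r$, $\mathfrak{so}_r$ or $\mathfrak{sp}_r$. The
orthogonal algebra has no element of rank one. In the symplectic algebra, $\alpha$ would be
a long root, and $w_1,w_2$ would be opposite weights of $\mathfrak{sp}_r$. For $r>2$, another
opposite pair would have the same sum, contradicting Lemma~\ref{lem:sidon}. Thus
$\gal_\Theta=\gal=\mathfrak{sl}_r$.

Suppose $-I\in G$, and write $Y_{i'}=-Y_i$. The invariant form in
Proposition~\ref{prop:known}(d) gives $w_{i'}=-w_i$. The indices $1,2,1',2'$ are distinct.
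By Lemma~\ref{lem:sidon}, the pairs with difference $\alpha$ are exactly $(w_1,w_2)$ and
$(w_{2'},w_{1'})$. The point $Y_{2'}$ is also a partner of $Y_1$, so the same reasoning applies
to $\beta=w_1-w_{2'}$. We obtain
\[
\alpha^\vee=E_{11}-E_{22}+E_{2'2'}-E_{1'1'},\qquad
\beta^\vee=E_{11}+E_{22}-E_{2'2'}-E_{1'1'} .
\]
Hence $\gal_\Theta$ contains $E_{11}-E_{1'1'}$, and it is again one of the three algebras.
Both $\gal_\Theta$ and $\gal$ preserve a $(-1)^d$-symmetric form, and $r\geq4$. So both equal
the isometry algebra of that form.
\end{proof}

\section{Classical groups}\label{sec5}

For classical $G$ we need an upper bound on the Galois group. It comes from
correspondences that map thimbles to thimbles. Let $f'$ and $f''$ be regular functions on
smooth affine varieties $X'$ and $X''$. Let $B\subset X''$ be a smooth closed subvariety of
codimension $q$, and let $p:B\to X'$ be a smooth map of relative dimension $q$ with
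$f''|_B=f'\circ p$. Pullback along $p$, followed by the Gysin map, is a morphism of
connections $M(X',f')\to M(X'',f'')$. Its transpose sends a cycle $\gamma$ to
$p_*(\gamma\cap B)$; see \cite{FJ} for this functoriality. The construction is algebraic in any
parameters. So the transpose commutes with the joint Galois group, both along a ray
and in several variables.

\begin{lemma}\label{lem:gysin}
Suppose that $f'$ is cohomologically tame, with nondegenerate critical points and
distinct critical values. Let $y\in B$ be a nondegenerate critical point of $f''$. Then
$p(y)$ is critical for $f'$, and the thimble of $y$ is mapped to the thimble of $p(y)$, up
to sign.
\end{lemma}

\begin{proof}
Choose coordinates $(w,u,v)$ at $y$ with $B=\{v=0\}$ and $p=w$, where $u,v\in\CC^q$. Then
$f''=f'(w)+\sum_jv_jb_j(w,u,v)$. Since $y$ is a nondegenerate critical point, $b(y)=0$ and
$\partial b/\partial u$ is invertible at $y$. Replacing $u$ by $b$ gives
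$f''=f'(w)+\sum_ju_jv_j$. Near $y$, the thimble is the product of the thimble of $f'$ with
$\{u=\zeta\overline v\}$, where $\zeta$ is the direction of the half-line. It meets $B$
transversally in the thimble of $f'$. The image cycle lies over the same half-line, and
$f'$ is a fibration over the interior of that half-line. So the class of the image is
determined by this local computation.
\end{proof}

We also use Goursat's Lemma in the following form. Let
$\gal_i\subset\mathfrak{gl}(H_i)$ be irreducible and semisimple. If a subalgebra of
$\bigoplus\gal_i$ maps onto each summand and is irreducible on $\bigotimes H_i$, then it is
the whole sum. Indeed, otherwise one of its simple ideals acts nontrivially on two
tensor factors, and this makes the tensor product reducible.

Repeating a representation does not change the linear functions on $G$. So we may assume
that $G$ acts on one copy of $\RR^m$, $\CC^m$ or $\mathbb H^m$. By the singular value
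decomposition, a generic linear function on $X$ can be moved by $X\times X$ to the one that
restricts to $\sum_ix_i\operatorname{Re}Y_{ii}$ on $G$, with $x\in\CC^m$. Pullback along a
dominant map does not change the Lie algebra of a Galois group, so we may work with
these diagonal parameters. The critical equation says that $\Theta Y$ is symmetric. It
implies $(\Theta Y)^2=\Theta^2$, so $Y$ commutes with $\Theta^2$. For generic $x$, the critical
points are therefore the matrices $\diag(\pm1,\ldots,\pm1)$ in $G$.

\begin{proposition}\label{prop:unitary}
For $\UU(m)$ and $\Sp(m)$ and generic $\Theta$, we have
$\gal_\Theta=\gal=\mathfrak{sl}_2^{\,\oplus m}$, acting on $(\CC^2)^{\otimes m}$.
\end{proposition}

\begin{proof}
Let $T$ be the diagonal maximal torus, $B\subset X$ a Borel subgroup containing it, and
$p:B\to T$ the projection. This is the correspondence used in hyperbolic localization
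\cite{Braden}. The function $f$ is invariant under conjugation by $T$, so
$f|_B=f|_T\circ p$. The restriction $f|_T=\sum_ix_i\cos\phi_i$ has the same $2^m$ critical
points as $f$. By Lemma~\ref{lem:gysin}, the map $M(T,f)\to M(X,f)$ is an isomorphism. Its
source is a tensor product of $m$ Bessel connections of rank two. Hence
$\gal_\Theta\subset\gal\subset\mathfrak{sl}_2^{\,\oplus m}$. By Theorem~\ref{thm:irred},
$\gal_\Theta$ maps onto each summand, and Goursat's Lemma gives equality.
\end{proof}

\begin{proposition}\label{prop:spin}
For $\SO(m)$ with $m\geq3$ and generic $\Theta$, we have
$\gal_\Theta=\gal\cong\mathfrak{so}_{2m}$, acting by a half-spin representation.
\end{proposition}

\begin{proof}
Let $X^+=X$ and $X^-$ be the components of the complex orthogonal group, and put
\[
Z\,=\,\{\,2uv^{\tp}\,:\,u^{\tp}u=v^{\tp}v=1\,\}\,\subset\,\CC^{m\times m}.
\]
This is a smooth closed subvariety of dimension $2m-2$, and $Z=-Z$. The critical points of
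$f$ on $Z$ are $\pm2E_{ii}$. Let $H^+,H^-,V$ be the solution spaces for $X^+,X^-,Z$. By
Proposition~\ref{prop:known}, the Lie algebra $\mathfrak h$ of the Galois group of $V$ lies in
$\mathfrak{so}(V)=\mathfrak{so}_{2m}$. It contains an element $\Lambda$ with eigenvalues
$\pm2x_i$. The thimble basis of $H^+\oplus H^-$ is indexed by $\sigma\in\{\pm1\}^m$.

Multiplying $Y$ by a reflection adds an element of $Z$ to it. This suggests the subvariety
\[
B\,=\,\{\,(-2Yvv^{\tp},\,Y)\,:\,Y\in X^\pm,\ v^{\tp}v=1\,\}\,\subset\,Z\times X^\pm .
\]
It is smooth and closed of codimension $m-1$. The sum map $B\to X^\mp$ is smooth of
relative dimension $m-1$, and it is compatible with the linear function $f$. We obtain
maps $V\otimes H^\pm\to H^\mp$ that commute with the Galois group of $V\oplus H^+\oplus H^-$.

Let $a_{i,\epsilon}$ be the operator on $H^+\oplus H^-$ given by the thimble of
$2\epsilon E_{ii}$. If $\sigma_i=-\epsilon$, then Lemma~\ref{lem:gysin} shows that
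$a_{i,\epsilon}$ maps the basis vector $\sigma$, up to sign, to the one with $\sigma_i$ reversed.
If $\sigma_i=\epsilon$, it maps $\sigma$ to zero, because the resulting eigenvalue of $\Lambda$
does not occur. The products $\prod_ia_{i,\sigma_i}a_{i,-\sigma_i}$ give all diagonal matrix
units up to sign. So the $a_{i,\epsilon}$ generate the full matrix algebra. A Galois
automorphism that is trivial on $V$ commutes with these operators, and so it is a scalar
on $H^+$. It follows that $\gal_\Theta$ is a quotient of $\mathfrak h$. The same argument in
several variables gives $\dim\gal\leq\dim\mathfrak{so}_{2m}$.

For generic $x$, the roots $\pm2x_i\pm2x_j$ of $\mathfrak{so}_{2m}$ have distinct values. So
$\mathfrak h$ is spanned by root vectors and diagonal matrices. Let $R$ be the set of roots
whose root vectors lie in $\mathfrak h$ and survive in $\gal_\Theta$. We have $R=-R$, since
$\gal_\Theta$ is semisimple. By irreducibility, any two eigenvalues $\sum_i\sigma_ix_i$ on $H^+$
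are linked by steps in $R$. So $R$ generates the root lattice of type $D_m$. The roots of a
simply laced system are all the vectors of squared length two in its root lattice.
Hence $R$ lies in no proper subsystem, and $\mathfrak h=\mathfrak{so}_{2m}$.

This algebra is simple, so $\gal_\Theta=\gal\cong\mathfrak{so}_{2m}$. No two eigenvalues on $H^+$
differ by twice a root. Thus $H^+$ is a minuscule representation of dimension $2^{m-1}$,
and so it is half-spin. For $m=4$, the three minuscule representations agree up to triality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For indecomposable $G$, the Galois algebras are given by Propositions~\ref{prop:big},
\ref{prop:unitary} and~\ref{prop:spin}. In general, the system is the tensor product of
those of the factors and of a system of rank one. So $\gal_\Theta\subset\gal$ lies in the
direct sum of their Galois algebras and maps onto each summand. Theorem~\ref{thm:irred} and
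Goursat's Lemma give equality. Theorem~\ref{thm:irred} also shows that $c$ is a highest
weight vector.

By the Galois correspondence, $K(C)$ is the fixed field of the stabilizer of the solution
$c$. Hence $\tau$ is the dimension of the orbit of $c$, which is the cone of highest weight
vectors. Its closure is $\CC^r$ for $\mathfrak{sl}_r$ and $\mathfrak{sp}_r$, and a quadric for
$\mathfrak{so}_r$. In the classical cases it is the cone over the Segre variety
$(\mathbb P^1)^m$ or the cone of pure spinors. Their dimensions are listed in the table.
\end{proof}

\section{Nonlinear equations and closed formulas}\label{sec6}

We return to the two questions from the Introduction. A {\em nonlinear Pfaffian system}
for $c$ is a list of analytic functions $u_1,\ldots,u_s$ such that $c$ and all
$\partial_{ij}u_k$ are algebraic over $K(u_1,\ldots,u_s)$. The linear system \eqref{eq:pfaff} is
an example with $s=r$.

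\begin{corollary}\label{cor:nonlinear}
The smallest nonlinear Pfaffian system for $c$ has $\tau$ unknowns. The ideal of algebraic
relations over $K$ among the entries of $C$ is generated by quadrics. For indecomposable
nonclassical $G$ this ideal is zero, unless $-I\in G$ and $d$ is even, in which case it is
generated by one quadric.
\end{corollary}

\begin{proof}
The algebraic closure of $K(u_1,\ldots,u_s)$ is stable under differentiation, so
$s\geq\tau$. A transcendence basis of $K(C)$ attains this bound. After extending scalars to
the Picard--Vessiot field, a fundamental matrix identifies the ideal of relations with
the ideal of the orbit of $c$. The ideal of a highest weight orbit is generated by
quadrics, by Kostant's theorem; see \cite[Section~3.5]{BK}.
\end{proof}

Thus nonlinear equations reduce the $2^{m-1}$ unknowns for $\SO(m)$ to $\binom m2+1$. For
an indecomposable nonclassical model, they save at most one unknown.

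We next consider closed formulas, following Singer \cite{Singer}. A function of $t$ is
{\em expressible in order $k$} if it lies in a tower of differential fields over $\CC(t)$
in which each step is a finite extension, or a Picard--Vessiot extension with solvable
group, or the Picard--Vessiot extension of a linear equation of order at most $k$.
Order two already allows all finite expressions built from algebraic functions,
exponentials, indefinite integrals, Bessel functions and Gauss hypergeometric functions,
including their compositions.

\begin{corollary}\label{cor:closed}
Let $G$ be indecomposable and not classical. If $\gal=\mathfrak{so}_r$, assume $r\geq8$. Then,
for generic $\Theta$, the function $c(t\Theta)$ is not expressible in order $r-1$.
\end{corollary}

\begin{proof}
The algebra $\gal$ is simple and has no nontrivial representation of dimension less than
$r$. So it is not a subquotient of the Lie algebra of the Galois group of any step in such
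a tower. We may take the finite steps to be normal. At each step, the Galois group of
$M_\Theta$ is replaced by a normal subgroup, and the quotient is a quotient of the group of
that step. Hence $\gal$ persists to the top of the tower. By irreducibility, $c(t\Theta)$ and
its derivatives span all components of the solution $[G]$ over $\CC(t)$. If $c(t\Theta)$
were in the tower, then $\gal$ would annihilate $[G]$, which is false.
\end{proof}

\begin{remark}
These are statements in differential algebra. They do not exclude infinite series or
definite integrals with parameters, and they are not lower bounds on running time.
\end{remark}

Since Theorem~\ref{thm:main} holds on a Zariski open set of rays, it also applies to
algebraic parameters. This determines the arithmetic nature of the numbers that the
holonomic gradient method computes.

\begin{corollary}\label{cor:values}
Suppose $X$ is defined over $\QQb$, and let $\Theta\in\QQb^{\,n\times n}$ be generic. The numbers
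$\int_Gp(Y)\,e^{f_\Theta(Y)}\,\dd Y$, for $p\in\QQb[Y]$, generate a field of transcendence degree
$\tau$ over $\QQb$.
\end{corollary}

\begin{proof}
Haar integrals of polynomials over $\QQb$ are algebraic numbers. So
$\int_Gp/(1-zf)\,\dd Y$ is a power series over $\QQb$ that solves a Picard--Fuchs equation.
Such a series is a $G$-function \cite[Chapter~V]{Andre}. Hence $\int_Gp\,e^{tf}\,\dd Y$ is an
$E$-function. A basis of $M_\Theta$ over $\QQb[t^{\pm1}]$, multiplied by a power of $t$, gives a
vector of $E$-functions. It solves a linear system with no pole at $t=1$. Its entries have
transcendence degree $\tau$ over $\CC(t)$, because $\gal_\Theta=\gal$. By the
Siegel--Shidlovskii Theorem \cite{Shidlovskii}, their values at $t=1$ have the same
transcendence degree over $\QQb$. These values and the given integrals have the same
$\QQb$-span.
\end{proof}

\begin{example}
Let $G=\SU(m)$ act on $\CC^m=\RR^{2m}$, with $m\geq3$. Here $c$ is the one-link integral of
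lattice gauge theory. On $X=\operatorname{SL}_m(\CC)$, a generic linear function can be moved to
$\tr(ag)+\tr(bg^{-1})$ with diagonal matrices $a$ and $b$. The critical equation is
$ag-g^{-1}b=\kappa I$ for some $\kappa\in\CC$. It implies that $ag$ commutes with $ab$, so $g$ is
diagonal. The equations $a_ig_i-b_i/g_i=\kappa$ define a curve with $2^m$ sheets over the
$\kappa$-line. We count the solutions of $g_1\cdots g_m=1$ by counting the poles of that
product, and we find
\[
r\,=\,\sum_{k<m/2}\binom mk(m-2k)\,=\,m\binom{m-1}{\lfloor (m-1)/2\rfloor}.
\]
This is the count of \cite{CDM} for oscillators on a cycle. The Galois algebra is
$\mathfrak{sl}_r$ for odd $m$ and $\mathfrak{sp}_r$ for even $m$. For $m=3,4,5$ we get
$\mathfrak{sl}_6$, $\mathfrak{sp}_{12}$, $\mathfrak{sl}_{30}$. The passage from $\UU(10)$ to $\SU(10)$
raises $\tau$ from $11$ to $1260$.
\end{example}

\begin{example}
Consider a simple $2$-connected graph on $k\geq3$ vertices, with an angle $\phi_u$ at each
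vertex. The densities proportional to $\exp\sum_{uv}a_{uv}\cos(\phi_u-\phi_v-\theta_{uv})$ form
the Fisher model of a torus of dimension $k-1$. Its weights are the edges, so the model is
indecomposable and not classical. We have $-I\in G$ exactly when the graph is bipartite.
So $\gal=\mathfrak{sl}_r$ if the graph has an odd cycle. Otherwise $\gal=\mathfrak{sp}_r$ for
even $k$ and $\gal=\mathfrak{so}_r$ for odd $k$.
\end{example}

Several questions remain. Our proof of Lemma~\ref{lem:sidon} uses that the representation
is real, and we do not know the answer for holomorphic representations that are not
self-dual. It would also be interesting to classify the Galois groups for data on
orbits of compact groups, such as the quotients of $\SO(3)$ in materials science that
are discussed in \cite{ALSS}. New exceptions will occur there. On the two-dimensional
sphere, the normalizing constant along a ray is $\sinh(t)/t$, and the analogue of
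Theorem~\ref{thm:irred} fails.

\end{document}
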